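\documentclass[11pt]{article}

\usepackage[centering,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator{\colim}{colim}

\title{\bf An elementary proof of homological instability\\ for the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Szymik showed that adding a variable is neither injective nor surjective on the first homology of the complex Cremona groups in three or more variables. His proof depends on homomorphisms obtained from the Sarkisov program and the boundedness of Fano varieties. We deduce both failures from a single sign character, which we construct directly from resultants of binary forms. We also give a short proof that the stable homology is rationally non-trivial, over every field.


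\section{Introduction}

Let $\Cr_n(F)$ be the group of $F$--automorphisms of the field of rational functions in $n$ variables over a field $F$. Letting an automorphism fix one further variable defines the stabilisation $\Cr_n(F)\to\Cr_{n+1}(F)$. All groups are discrete here, so that $\rmH_1$ is the abelianisation. Our purpose is a new proof of the main theorem of~\cite{Szymik}, which combines Theorems~\ref{thm:kernel} and~\ref{thm:cokernel} below.

\begin{theorem}[Szymik]\label{thm:main}
If $n\geqslant3$, then the map
\[
\rmH_1(\Cr_n(\bbC);\bbZ)\longrightarrow\rmH_1(\Cr_{n+1}(\bbC);\bbZ)
\]
induced by stabilisation is neither injective nor surjective.
\end{theorem}

The difficulty is to find homomorphisms out of the Cremona groups. For the kernel, Szymik uses those of Blanc, Lamy, and Zimmermann~\cite{BLZ}. They rest on the minimal model program, on generators and relations for the Sarkisov groupoid, and on Birkar's boundedness theorem~\cite{Birkar}. For the cokernel, he uses the extension of that work to Severi--Brauer fibrations by Blanc, Schneider, and Yasinsky~\cite{BSY}. Lin and Shinder~\cite{LS2} have since given another proof for the cokernel, by means of motivic invariants and elliptic fibrations.

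We use none of these results. Apart from textbook algebra and geometry, our proof needs only two classical facts about valuations, due to Zariski and Abhyankar. The idea is as follows. Consider a fibration of projective space by rational curves, together with a hypersurface of large degree in its base. The coordinates on the generic fibre come in two colours, according to the parity of a determinant along the hypersurface. The system of hyperplanes prefers one colour, that of the coordinates which minimise a resultant. The sign of a Cremona transformation counts the pairs of a fibration and a hypersurface at which this preference changes, just as the sign of a permutation counts inversions. Additivity is then automatic, and a single inequality both shows that the count is finite and evaluates it.

The idea of counting elementary transformations along complicated hypersurfaces modulo~$2$ is that of~\cite{BLZ}, with a two-dimensional precursor in~\cite{LZ}. Our contribution is a definition and a proof that require no factorisation of birational maps. The inequality is modelled on Sarkisov's rigidity theorem for conic bundles~\cite{Sarkisov} and on Pukhlikov's proof of it~\cite{Pukhlikov}, with the resultant in the place of the discriminant. The colours are the two types of vertices in the Bruhat--Tits tree~\cite{Serre}, and minimising resultants over such a tree is familiar from arithmetic dynamics~\cite{Rumely}.

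We construct the sign in Section~\ref{sec:sign} and apply it to the kernel and the cokernel in Sections~\ref{sec:kernel} and~\ref{sec:cokernel}. This completes the proof of Theorem~\ref{thm:main}. The independent Section~\ref{sec:stable} treats the second result of~\cite{Szymik}, where non-triviality is obtained for infinite fields.

\begin{theorem}\label{thm:stable}
Over every field $F$, there is an infinite loop space whose homology is $\colim_n\rmH_*(\Cr_n(F);\bbZ)$, and this homology is rationally non-zero in degree~$1$.
\end{theorem}


\section{A sign for Cremona transformations}\label{sec:sign}

Fix $n\geqslant3$. We write $K_0=\bbC(y_1,\dots,y_{n-1})$ and $L=K_0(x)$. The group $\Cr_n(\bbC)$ acts on $L$, and $\Cr_{n-1}(\bbC)$ is the subgroup that preserves $K_0$ and fixes $x$. Put
\[
\alpha=1+y_1^{8n+1}+\dots+y_{n-1}^{8n+1}.
\]

\begin{theorem}\label{thm:sign}
There is a homomorphism $\varepsilon_n\colon\Cr_n(\bbC)\to\bbZ/2$ that vanishes on $\Cr_{n-1}(\bbC)$ and is non-zero on the $K_0$--automorphism $x\mapsto\alpha x$.
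\end{theorem}

The proof is in Section~\ref{sec:proof}, after we have set up the colours and the inequality.


\subsection{Divisors}

A \textit{divisor} of a function field over $\bbC$ is the valuation $w=\mathrm{ord}_E$ given by a prime divisor $E$ on some smooth model. We also write $w(\omega)$ for the order along $E$ of a rational form $\omega$ of top degree, and $w(V)$ for the minimum of $w$ on a finite-dimensional $\bbC$--vector space $V$ of functions. These are the two classical facts that we need.

\begin{itemize}
\item[(A)] A divisor of $K(t)$ restricts on $K$ to the trivial valuation or to a positive multiple of a divisor of $K$ (Zariski; see~\cite[Lem.~4.1]{BHJ}).
\item[(B)] If the centre of $\mathrm{ord}_E$ on a smooth model has codimension at least $2$, then $E$ is ruled (Abhyankar; see~\cite[Thm.~VI.1.2]{Kollar}).
\end{itemize}

The following estimate is standard, too, but the proof is short.

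\begin{lemma}\label{lem:mult}
Let $w$ be a divisor whose centre $Z$ on a smooth model $X$ has codimension at least~$2$, and let $\omega$ generate the canonical sheaf at the generic point of $Z$. If $p\in\calO_{X,Z}$ has multiplicity $m$, then $w(p)\leqslant m\,w(\omega)$.
\end{lemma}

\begin{proof}
We may take $\omega=dz_1\wedge\dots\wedge dz_r$ for local coordinates $z_i$ at a general point of $Z$. Let $\omega_i$ be the same product with $dz_i$ omitted. Write $w=\mathrm{ord}_E$, and let $s$ be a local equation of $E$. Since $\dim Z<r-1$, the form $\omega_i$ restricts to zero on $E$, which means that $w(ds\wedge\omega_i)\geqslant1$. Writing $p$ as a unit times a power of $s$, we obtain
\[
w(\partial p/\partial z_i)+w(\omega)=w(dp\wedge\omega_i)\geqslant w(p).
\]
So each differentiation lowers $w$ by at most $w(\omega)$. Some derivative of $p$ of order $m$ is a unit in $\calO_{X,Z}$, and the claim follows.
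\end{proof}


\subsection{Rulings and systems}

The polynomial $\alpha$ defines a smooth irreducible hypersurface $\Gamma\subset\bbP^{n-1}$, and thus a divisor $\gamma$ of $K_0$.

\begin{definition}
A \textit{ruling} is a subfield $K\subset L$ in the $\Cr_n(\bbC)$--orbit of $K_0$. A \textit{coordinate} for $K$ is an element $t$ with $L=K(t)$. A \textit{marked ruling} is a pair $(K,v)$ in the orbit of $(K_0,\gamma)$, and we then call $v$ a \textit{mark} of $K$.
\end{definition}

The canonical class of $\Gamma$ is ample, so $\Gamma$ is not ruled. By (B), every mark of $K_0$ is therefore the order along a hypersurface in $\bbP^{n-1}$ birational to $\Gamma$. As $n\geqslant3$, this hypersurface is never a hyperplane.

For a ruling $K$, the closed points of the curve $\bbP^1_K$ with function field $L$ are divisors $w$ of $L$. Let $\sum_K$ denote the sum over these points, weighted by their degrees. Non-zero functions $h$ and $n$--forms $\omega$ satisfy
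\begin{equation}\label{eq:sum}
\textstyle\sum_Kw(h)=0\qquad\text{and}\qquad\sum_Kw(\omega)=-2.
\end{equation}
For the second formula, write $\omega=h\,dt\wedge\eta$ with $\eta$ a top form of $K$. For a finite-dimensional $\bbC$--subspace $V\subset L$ that contains $1$, we set
\[
\textstyle\deg_KV=-\sum_Kw(V).
\]
This is a non-negative integer, and it is zero only if $V\subset K$. We call $V$ a \textit{system} if it also generates the field $L$. All degrees of a system are positive. The products of elements of two systems span a system $VV'$, and $\deg_KVV'=\deg_KV+\deg_KV'$.


\subsection{Minimal coordinates}

Let $V$ be a system, let $t$ be a coordinate for a ruling $K$, and put $a=\deg_KV$. Clearing denominators, we write
\[
hV=P(t,1),
\]
where $h\in L^\times$ and $P$ is a $\bbC$--vector space of binary forms of degree $a$ over $K$ without a common factor. The space $P$ is unique up to a factor in $K^\times$. Choose coprime $p,q\in P$, for instance two general members, and let $R=\Res(p,q)\in K^\times$ be their resultant. It is homogeneous of degree $2a$ in the coefficients of the pair. Any other coordinate $s$ satisfies $t=g(s)$ for some $g\in\GL_2(K)$. Passing to $s$ replaces $P$ by $P\circ g$ and $R$ by $\det(g)^{a^2}R$.

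Now let $v$ be a divisor of $K$, with valuation ring $\calO$ and uniformiser $\pi$. Write $v(P)$ for the least value of a coefficient of a member of $P$, and define
\[
\delta_V(s)=a\,v(\det g)-2v(P\circ g).
\]
This integer is unchanged when $g$ is scaled, and other choices of $t$ and $P$ change the function $\delta_V$ only by a constant. Gauss's lemma gives $\delta_{VV'}=\delta_V+\delta_{V'}$. The function is bounded below, since
\begin{equation}\label{eq:bound}
a\,\delta_V(s)+v(R)=v(\Res(p\circ g,q\circ g))-2a\,v(P\circ g)\geqslant0.
\end{equation}

\begin{definition}
The parity of $v(\det g)$ divides the coordinates for $K$ into two classes, the \textit{colours} at $(K,v)$. A coordinate is \textit{minimal} for $V$ if it minimises $\delta_V$. The system $V$ is \textit{tied} at $(K,v)$ if it has minimal coordinates of both colours. Otherwise, the \textit{colour of $V$} is that of its minimal coordinates.
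\end{definition}

These notions do not depend on any choices, so the action of $\Cr_n(\bbC)$ respects them. Substitutions from $\GL_2(\calO)$ preserve colour and minimality, as well as $v(P)$ and $v(R)$. We also see from~\eqref{eq:bound} that
\begin{equation}\label{eq:good}
v(P)=v(R)=0\quad\Longrightarrow\quad\text{$t$ is minimal.}
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $t$ be minimal, and scale $P$ so that $v(P)=0$.
\begin{itemize}
\item[\upshape(a)] At each closed point of $\bbP^1_\calO$, some member of $P$ has multiplicity at most $a/2$.
\item[\upshape(b)] We have $v(R)\geqslant0$. If $V$ is tied, then $v(R)\geqslant a^2/8$.
\end{itemize}
\end{lemma}

\begin{proof}
The multiplicity of $\sum c_it^i$ at the point $\mathfrak m=(\pi,t)$ is $\min_i(v(c_i)+i)$. We have $\delta_V(t)=0$ and
\[
\delta_V(t/\pi^k)=ka-2\min(v(c_i)+ki),
\]
where the minimum is over the coefficients of all members of $P$.

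(a) Some member has a non-zero reduction modulo $\pi$. This reduction has degree $a$, so it vanishes to order at most $a/2$ at any point of degree at least $2$. A point of degree~$1$ can be moved to $\mathfrak m$ by $\GL_2(\calO)$, and there the claim is the inequality $\delta_V(t/\pi)\geqslant0$.

(b) The first claim is clear. If $V$ is tied, then by the theory of elementary divisors we may assume, after substitutions from $\GL_2(\calO)$, that $t/\pi^k$ is minimal for some $k\geqslant1$. Then all coefficients satisfy
\[
v(c_i)+i\geqslant v(c_i)/k+i\geqslant a/2,
\]
so that $P(t,1)\subset\mathfrak m^m$ with $m=\lceil a/2\rceil$. The resultant is the determinant of the Sylvester map
\[
\calO[t]_{<a}\oplus\calO[t]_{<a}\longrightarrow\calO[t]_{<2a},\qquad(p',q')\longmapsto p'\,p(t,1)+q'\,q(t,1).
\]
Its cokernel has length $v(R)$ and surjects onto $\calO[t]/\mathfrak m^m$, which has length $m(m+1)/2\geqslant a^2/8$.
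\end{proof}


\subsection{A Noether--Fano inequality}

The next result says that a tie can only occur at the unique ruling of least degree.

\begin{proposition}\label{prop:NF}
If a system $V$ is tied at a marked ruling $(K,v)$, then
\[
\deg_{K'}V>\deg_KV
\]
for every ruling $K'\ne K$.
\end{proposition}

\begin{proof}
We may assume that the marked ruling is $(K_0,\gamma)$. Choose $t$, $P$, and $R$ as above. Put $\eta=dy_1\wedge\dots\wedge dy_{n-1}$ and $Y=\langle1,y_1,\dots,y_{n-1}\rangle$. We claim that every divisor $w$ of $L$ satisfies
\begin{equation}\label{eq:local}
w(dt\wedge\eta)-\frac2a\,w(P(t,1))+\frac{w(R)}{a^2}\geqslant\frac{w(\alpha)-w(Y)}8.
\end{equation}
Granting this, we apply $\sum_{K'}$ and use~\eqref{eq:sum} to find
\[
-2+\frac2a\deg_{K'}V\geqslant\frac18\deg_{K'}Y.
\]
If the right-hand side were zero, then $K'$ would contain $K_0$ and be algebraic over it, which forces $K'=K_0$. Hence it is positive, and $\deg_{K'}V>a$, as required.

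It remains to prove~\eqref{eq:local}. Its left-hand side is unchanged when $P$ is scaled by $\lambda\in K_0^\times$, since this multiplies $R$ by $\lambda^{2a}$. It is also independent of the coordinate. Indeed, if $t=g(s)$ and $j$ is the denominator of this fractional linear expression, then passing to $s$ multiplies $dt\wedge\eta$, $P(t,1)$, and $R$ by $j^2/\det(g)$, $j^a$, and $\det(g)^{a^2}$, respectively. We may therefore adapt $t$ and $P$ to $w$.

If $w$ is trivial on $K_0$, choose $t$ with $w(t)\geqslant0$. As $P$ has no common factor, all terms in~\eqref{eq:local} vanish.

Otherwise, by (A), we have $w|_{K_0}=ev$ for some $e>0$ and some divisor $v$ of $K_0$. Choose $t$ minimal at $v$, and $P$ with $v(P)=0$. Replacing $t$ by $1/t$ if necessary, we have $w(t)\geqslant0$. Put $\eta_0=\pi^{-v(\eta)}\eta$. Then~\eqref{eq:local} is the sum of the inequality
\begin{equation}\label{eq:fibre}
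w(dt\wedge\eta_0)-\frac2a\,w(P(t,1))\geqslant0
\end{equation}
and $e$ times the inequality
\begin{equation}\label{eq:base}
v(\eta)+\frac{v(R)}{a^2}\geqslant\frac{v(\alpha)-v(Y)}8.
\end{equation}

For~\eqref{eq:fibre}, note that the local rings of $\calO[t]$ are local rings of a smooth model of $L$, at which $dt\wedge\eta_0$ generates the canonical sheaf. The centre of $w$ in $\calO[t]$ is a prime ideal containing $\pi$. If it is $(\pi)$, both terms vanish. If not, it is a maximal ideal of height $2$, and Lemmas~\ref{lem:mult} and~\ref{lem:minimal}(a) give the inequality.

For~\eqref{eq:base}, choose $\ell\in\{1,y_1,\dots,y_{n-1}\}$ with $v(\ell)=v(Y)$. The centre of $v$ on $\bbP^{n-1}$ meets the standard affine chart that corresponds to $\ell$. On this chart, the form $\eta/\ell^n$ generates the canonical sheaf, and $\alpha/\ell^{8n+1}$ is an equation for $\Gamma$. After subtracting $n\,v(\ell)$ from both sides, \eqref{eq:base} reads
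\[
v(\eta/\ell^n)+\frac{v(R)}{a^2}\geqslant\frac18\,v(\alpha/\ell^{8n+1}).
\]
Both terms on the left are non-negative, which settles the case in which the centre is not contained in $\Gamma$. If the centre is a proper subvariety of $\Gamma$, the inequality follows from Lemma~\ref{lem:mult} with $m=1$, since $\Gamma$ is smooth. If the centre is $\Gamma$, then $v=\gamma$, and it follows from Lemma~\ref{lem:minimal}(b).
\end{proof}

Between two systems of different colours there is a tied one, and this has the following consequence.

\begin{proposition}\label{prop:change}
Let $V$ and $V'$ be systems that are not tied at a marked ruling $(K,v)$ and have different colours there. Then every ruling $K'\ne K$ satisfies
\[
\deg_{K'}V>\deg_KV\qquad\text{or}\qquad\deg_{K'}V'>\deg_KV'.
\]
\end{proposition}

\begin{proof}
For $\lambda\in[0,1]$, let $\mu_0(\lambda)$ and $\mu_1(\lambda)$ be the minima of $(1-\lambda)\delta_V+\lambda\delta_{V'}$ on the two colours. A subset of $\bbZ^2$ that is bounded below in both entries has only finitely many minimal elements for the product order. Hence $\mu_0$ and $\mu_1$ are minima of finitely many affine functions with integer coefficients. Their difference has opposite signs at $0$ and $1$, so it has a rational zero $\lambda=j/(i+j)$ with positive integers $i$ and $j$. This says that the system $V^i(V')^j$ is tied at $(K,v)$. Now apply Proposition~\ref{prop:NF} and the additivity of degrees.
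\end{proof}


\subsection{A proof of Theorem~\ref{thm:sign}}\label{sec:proof}

\begin{proof}
Let $V_0=\langle1,x,y_1,\dots,y_{n-1}\rangle$ be the system of hyperplanes. It has the least possible degree, namely $1$, for two different rulings, $K_0$ and $\bbC(x,y_2,\dots,y_{n-1})$. By Proposition~\ref{prop:NF}, it is not tied at any marked ruling, and so neither is $fV_0$ for any $f\in\Cr_n(\bbC)$. Let $D(f)$ be the set of marked rulings at which $V_0$ and $fV_0$ have different colours.

This set is finite. Indeed, if $(K,v)\in D(f)$, then Proposition~\ref{prop:change} shows that the pair $(\deg_KV_0,\deg_KfV_0)$ is minimal, for the product order, among the pairs given by all rulings, and that no other ruling gives the same pair. So only finitely many $K$ occur. Fix one of them, and a coordinate $t$ for it. The marks of $K$ are hypersurfaces in a fixed projective space, so any given element of $K^\times$ has value zero at almost all of them. By~\eqref{eq:good}, the coordinate $t$ is minimal for both $V_0$ and $fV_0$ at almost all marks, and there the colours agree.

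There are only two colours, so comparing $V_0$, $fV_0$, and $ff'V_0$ shows that $D(ff')$ is the symmetric difference of $D(f)$ and $fD(f')$. Therefore,
\[
\varepsilon_n(f)=|D(f)|\bmod2
\]
defines a homomorphism.

Suppose now that $f(K_0)=K_0$ and $f(x)=\beta x$ for some $\beta\in K_0^\times$. Both $V_0$ and $fV_0$ have degree $1$ for $K_0$. By Proposition~\ref{prop:change} with $K'=K_0$, no other ruling occurs in $D(f)$. Marks of $K_0$ are not hyperplanes, so they have value zero on the $y_i$. We can thus apply~\eqref{eq:good}, with the pair of linear forms given by $1$ and $x$, to see that $x$ is minimal for $V_0$ at every mark of $K_0$. As $f$ permutes these marks, the coordinate $\beta x$ is minimal for $fV_0$ at each of them. Hence
\[
D(f)=\{(K_0,v)\mid\text{$v$ is a mark of $K_0$ and $v(\beta)$ is odd}\}.
\]
For $f\in\Cr_{n-1}(\bbC)$, we have $\beta=1$, and this set is empty. For $\beta=\alpha$, its only element is $(K_0,\gamma)$.
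\end{proof}


\section{Injectivity fails}\label{sec:kernel}

The element that we use here, and the commutator that kills it, are those of~\cite[Sec.~3]{Szymik}.

\begin{theorem}\label{thm:kernel}
If $n\geqslant3$, then $\rmH_1(\Cr_n(\bbC);\bbZ)\to\rmH_1(\Cr_{n+1}(\bbC);\bbZ)$ is not injective.
\end{theorem}

\begin{proof}
The class of $x\mapsto\alpha x$ is non-zero, because $\varepsilon_n$ detects it. Let $z$ be the new variable, and consider the $K_0$--automorphisms of $K_0(x,z)$ given by
\[
\sigma(x)=x,\quad\sigma(z)=\alpha z,\qquad\tau(x)=xz,\quad\tau(z)=z.
\]
Then $\sigma\tau\sigma^{-1}$ fixes $z$ and sends $x$ to $\alpha xz$. So $\sigma\tau\sigma^{-1}\tau^{-1}$ fixes $z$ and sends $x$ to $\alpha x$. The stabilisation of our element is therefore a commutator.
\end{proof}


\section{Surjectivity fails}\label{sec:cokernel}

For the cokernel, we use the sign in the next dimension.

\begin{theorem}\label{thm:cokernel}
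If $n\geqslant2$, then $\rmH_1(\Cr_n(\bbC);\bbZ)\to\rmH_1(\Cr_{n+1}(\bbC);\bbZ)$ is not surjective.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sign}, the homomorphism $\varepsilon_{n+1}$ is non-zero on the target and zero on the image.
\end{proof}

\begin{remark}
For $n\geqslant3$, the arguments in~\cite{Szymik} and~\cite{LS2} detect the cokernel by homomorphisms to $\bbZ$, so they show in addition that it has elements of infinite order. That refinement is not part of Theorem~\ref{thm:main}, and the sign does not give it.
\end{remark}


\section{A stable class}\label{sec:stable}

In this section, the field $F$ is arbitrary. As in~\cite{Szymik}, we detect stable homology by Lin and Shinder's count of exceptional divisors~\cite{LS1} (see also~\cite{GLU}). In place of their example with Calabi--Yau threefolds, we use an isomorphism between two tori over a function field, which we spread out as is done for other maps in~\cite{LS2}.


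\subsection{Permutation lattices}

It is classical that different $G$--sets can have isomorphic permutation lattices~\cite{Conlon}, and the analogous phenomenon with rational coefficients enters birational geometry in~\cite{LSZ}. We need one example. Let $G_2=(\bbZ/2)^2$, let $G_3$ be the symmetric group on three letters, and put $G=G_2\times G_3$.

\begin{lemma}\label{lem:lattices}
There are finite $G$--sets $S$ and $S'$ with isomorphic $G$--modules $\bbZ[S]$ and $\bbZ[S']$ such that $S$ has exactly one free orbit and $S'$ has none.
\end{lemma}

\begin{proof}
For $p=2,3$, let the $G_p$--set $X_p$ consist of one free orbit and two fixed points. Let $X_2'$ be the disjoint union of the three quotients of $G_2$ of order $2$, and let
\[
X_3'=G_3/C_3\sqcup G_3/C_2\sqcup G_3/C_2,
\]
where $C_i$ is a subgroup of order $i$. The modules $\bbZ[X_p]$ and $\bbZ[X_p']$ become isomorphic when $p$ is inverted. For $p=2$, both split into the same characters. For $p=3$, put $\Lambda=\bbZ[1/3]$, and let $G_3$ act on its unramified quadratic extension $W=\Lambda[\zeta_3]$ by rotation and conjugation. Then
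\[
\Lambda[G_3/C_2]\cong\Lambda\oplus W,\qquad
\Lambda[G_3]\cong\Lambda[G_3/C_3]\times\mathrm{End}_\Lambda(W)\cong\Lambda[G_3/C_3]\oplus W\oplus W.
\]

Clearing denominators, we get a two-term complex $\bbZ[X_p]\to\bbZ[X_p']$ of $G_p$--modules on which a power of $p$ is null-homotopic. On the tensor product of the two complexes, both a power of $2$ and a power of $3$ are null-homotopic. This complex of $G$--modules is therefore contractible, so its even and odd parts are isomorphic. They are the permutation modules on
\[
S=(X_2\times X_3)\sqcup(X_2'\times X_3')\quad\text{and}\quad S'=(X_2\times X_3')\sqcup(X_2'\times X_3).\qedhere
\]
\end{proof}


\subsection{A proof of Theorem~\ref{thm:stable}}

\begin{proof}
The first claim is formal, and we argue as in~\cite{Szymik}. Products of birational maps make the groupoid $\coprod_n\Cr_n(F)$ symmetric monoidal. The group completion of its classifying space is an infinite loop space~\cite{Segal}. By the group completion theorem~\cite{McDuff--Segal}, the component of the base point has homology $\colim_n\rmH_*(\Cr_n(F);\bbZ)$.

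For the second claim, choose an elliptic curve $E$ over $F$, and put
\[
A=E\times E\times\{(e_1,e_2,e_3)\in E^3\mid e_1+e_2+e_3=0\}.
\]
Call an $F$--variety \textit{large} if it has a dominant rational map to this abelian fourfold. Rational maps from a line to an abelian variety are constant, so $X$ is large if and only if $X\times\bbA^1$ is. For a dense open $U\subset\bbA^n_F$, let $\nu(U)$ be the number of large prime divisors of $\bbA^n_F$ that lie in its complement. If a birational self-map $f$ of $\bbA^n_F$ restricts to an isomorphism $U\to U'$, we set
\[
c(f)=\nu(U)-\nu(U').
\]
Shrinking $U$ adds the same number to both terms. So $c$ is well defined, and it is additive under composition. It is also unchanged by stabilisation. We obtain a homomorphism $\colim_n\rmH_1(\Cr_n(F);\bbZ)\to\bbZ$, and it suffices to show that this is non-zero.

The group $G$ acts faithfully on $A$ by group automorphisms, with $G_2$ changing the signs of the first two factors and $G_3$ permuting the $e_i$. The quotient is birational to $\bbP^1\times\bbP^1\times\bbP^2$, because unordered triples with sum zero correspond to lines in the plane of the cubic $E$. Thus $K=F(A)^G$ is the function field of $\bbA^4_F$. For a subgroup $H$ of $G$, the quotient $A/H$ is large if and only if $H$ is trivial. Indeed, a dominant $H$--invariant rational map from $A$ to itself is a translate of an isogeny $\psi$, and $\psi\circ(h-1)=0$ forces $h=1$.

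Take $S$ and $S'$ from Lemma~\ref{lem:lattices}, and let $N$ be their common cardinality. The $K$--torus with character lattice $\bbZ[S]$ is the group of units of the \'etale $K$--algebra that corresponds to $S$. It is therefore open in $\bbA^N_K$, and over $F(A)$ its complement is a union of hyperplanes indexed by $S$. Over $K$, the complement has one component for each orbit $G/H$ in $S$, and this component is birational to $\bbA^{N-1}$ over $F(A)^H$. The same description applies to $S'$.

The two tori are isomorphic, and an isomorphism spreads out to an isomorphism $f\colon U\to U'$ between open subsets of $\bbA^4_F\times\bbA^N_F$ that have these tori as their generic fibres. The prime divisors outside $U$ that dominate $\bbA^4_F$ correspond to the orbits $G/H$ in $S$, and they are birational to $A/H\times\bbA^{N-1}$. The others have the form $D\times\bbA^N$ with $\dim D=3$, and they are not large. So $\nu(U)$ is the number of free orbits in $S$, and likewise for $U'$ and $S'$. We conclude that $c(f)=1$.
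\end{proof}


\begin{thebibliography}{99}

\bibitem{Birkar} C. Birkar. Singularities of linear systems and boundedness of Fano varieties. Ann. of Math. 193 (2021) 347--405.

\bibitem{BLZ} J. Blanc, S. Lamy, S. Zimmermann. Quotients of higher-dimensional Cremona groups. Acta Math. 226 (2021) 211--318.

\bibitem{BSY} J. Blanc, J. Schneider, E. Yasinsky. Birational maps of Severi--Brauer surfaces, with applications to Cremona groups of higher rank. Duke Math. J. (to appear)

\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson. Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs. Ann. Inst. Fourier 67 (2017) 743--841.

\bibitem{Conlon} S.B. Conlon. Monomial representations under integral similarity. J. Algebra 13 (1969) 496--508.

\bibitem{GLU} A. Genevois, A. Lonjou, C. Urech. On a theorem by Lin and Shinder through the lens of median geometry. Selecta Math. 31 (2025) Paper 17.

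\bibitem{Kollar} J. Koll\'ar. Rational curves on algebraic varieties. Springer, 1996.

\bibitem{LZ} S. Lamy, S. Zimmermann. Signature morphisms from the Cremona group over a non-closed field. J. Eur. Math. Soc. 22 (2020) 3133--3173.

\bibitem{LS1} H.-Y. Lin, E. Shinder. Motivic invariants of birational maps. Ann. of Math. 199 (2024) 445--478.

\bibitem{LS2} H.-Y. Lin, E. Shinder. Unboundedness for motivic invariants of birational automorphisms. arXiv:2510.00290.

\bibitem{LSZ} H.-Y. Lin, E. Shinder, S. Zimmermann. Factorization centers in dimension two and the Grothendieck ring of varieties. arXiv:2012.04806.

\bibitem{McDuff--Segal} D. McDuff, G. Segal. Homology fibrations and the ``group-completion'' theorem. Invent. Math. 31 (1976) 279--284.

\bibitem{Pukhlikov} A.V. Pukhlikov. Essentials of the method of maximal singularities. Explicit birational geometry of 3-folds, 73--100. Cambridge University Press, 2000.

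\bibitem{Rumely} R. Rumely. The minimal resultant locus. Acta Arith. 169 (2015) 251--290.

\bibitem{Sarkisov} V.G. Sarkisov. Birational automorphisms of conic bundles. Math. USSR-Izv. 17 (1981) 177--202.

\bibitem{Segal} G. Segal. Categories and cohomology theories. Topology 13 (1974) 293--312.

\bibitem{Serre} J.-P. Serre. Trees. Springer, 1980.

\bibitem{Szymik} M. Szymik. Homological stability fails for the Cremona groups, yet their stable homology is non-trivial. arXiv:2403.07546.

\end{thebibliography}

\end{document}
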